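\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}

\newcommand{\calO}{\mathcal{O}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\dvd}{\tilde{\mathcal{V}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}[1]{\lVert #1\rVert}
\DeclareMathOperator{\cl}{clr}
\setlist[enumerate]{label={\normalfont(\roman*)},itemsep=1pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{High-Quality Paths amid Polygonal Obstacles:\\ Near-Linear Time and High Precision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Amid polygonal obstacles with $n$ vertices in the plane, let the cost of a path be the integral, along the path, of the inverse distance to the obstacles. Agarwal, Fox, and Salzman computed a $(1+\eps)$-approximate minimal-cost path in $O(\frac{n^2}{\eps^2}\log\frac n\eps)$ time and asked whether near-linear time is possible. We give an algorithm that takes $O(\frac{n}{\eps^{3/2}}\log\frac2\eps\log\frac n\eps)$ time, which is $O(n\log n)$ for fixed $\eps$. We also give an algorithm whose running time is polynomial in $n$ and $\log\frac1\eps$. Both are deterministic, and neither bound depends on the coordinates of the input.
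\end{abstract}

\section{Introduction}

\paragraph{Motivation.}
A shortest route for a robot grazes the obstacles, while a route that keeps as far from them as possible may be needlessly long. One way to trade length against safety is to charge more for each unit of travel as the robot gets closer to an obstacle.

\paragraph{Problem statement.}
The input is a set $\calO$ of disjoint polygonal obstacles with $n$ vertices, two points $s\ne t$ in the same component of the free space, and $\eps\in(0,1]$. We write $\dist{pq}$ for Euclidean distance. The \emph{clearance} $\cl(p)$ is the distance from $p$ to the obstacles, and $\rho=1/\cl$. Following Wein, van den Berg, and Halperin~\cite{WBH}, the \emph{cost} of a path $\gamma$ is the arc-length integral
\[
\mu(\gamma)=\int_\gamma\rho .
\]
Let $d^*$ be the least cost of an $s,t$-path. The task is to find an $s,t$-path of cost at most $(1+\eps)d^*$.

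\paragraph{Related work.}
Wein et al.~\cite{WBH} gave an approximation algorithm whose running time depends on the geometry of the input and can be exponential. Agarwal, Fox, and Salzman~\cite{AFS} gave the first polynomial-time approximation scheme. Its running time, $O(\frac{n^2}{\eps^2}\log\frac n\eps)$, is the best we know of. They asked for a near-linear algorithm, and whether the problem is NP-hard. A near-linear scheme is known for a different cost, the integral of the distance to a point set~\cite{CFMNSV}.

In analysis, $\mu$ is called quasihyperbolic length. Minimal-cost paths exist~\cite{GO} and have Lipschitz tangents~\cite{M}, and the metric is non-positively curved~\cite{HM}. Lind\'en~\cite{L} classified the optimal paths in a wedge, where they may run along the bisector. Gao et al.~\cite{GHRV} compute quasihyperbolic paths numerically by discretizing the domain.

\paragraph{Our contribution.}
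We solve the problem in time
\[
O\Bigl(\frac{n}{\eps^{3/2}}\log\frac2\eps\,\log\frac n\eps\Bigr)
\]
(Theorem~\ref{thm:fast}). This answers the first question of~\cite{AFS} and improves the dependence on both $n$ and $\eps$. We also solve it in time polynomial in $n$ and $\log\frac1\eps$ (Theorem~\ref{thm:precise}), so an exponentially small error can be reached in polynomial time.

The algorithm of~\cite{AFS} rounds the path on every Voronoi edge that it crosses, and so needs about $n/\eps$ samples per edge. Our first algorithm rounds at a rate proportional to the cost of the path instead. We cover an optimal path by $O(n\log\frac2\eps)$ regions of bounded size, except for stretches where it either follows a Voronoi edge exactly or sees the obstacles as a single point. Such stretches are crossed by precomputed links. Inside the regions, a grid of relative mesh $\sqrt\eps$ suffices, because the first-order rounding errors cancel.

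Several ingredients are borrowed. The refined Voronoi diagram, and the restriction of its edges to edgelets, come from~\cite{AFS}. We skip empty scales as a compressed quadtree does~\cite{HP}. Second-order rounding has been used for weighted regions~\cite{AMS}, and Monge matrices have been used inside Dijkstra's algorithm for planar graphs~\cite{FR}. Our second algorithm adapts the interval propagation of Mitchell and Papadimitriou~\cite{MP} and the level-by-level counting of Chen and Han~\cite{CH}.

\section{Preliminaries}

As in~\cite{AFS}, the scene lies in a box whose exterior counts as an obstacle. Let $\calF$ be the set of points of positive clearance, and let $\Pi^*$ be any minimal-cost $s,t$-path. It is simple, and each of its subpaths has minimal cost.

\paragraph{Voronoi diagram and its refinement.}
The Voronoi diagram of the obstacle vertices and edges has size $O(n)$. It can be built in $O(n\log n)$ time, after which $\cl$ can be evaluated in $O(\log n)$ time~\cite{AKL}. It contains the medial axis, the set of points with more than one nearest obstacle point.

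We cut the medial axis at the Voronoi vertices and at a point of least clearance on each edge. We also cut it where it is first met by moving from $s$, or from $t$, straight away from a nearest obstacle point. Each cut point is joined to each of its nearest obstacle points by a segment, called a \emph{spoke}. The resulting subdivision $\dvd$ of $\calF$ has size $O(n)$, and $s$ and $t$ lie on spokes.

A cell $T$ of $\dvd$ is bounded by a piece $\kappa_T$ of the medial axis, its \emph{roof}, and by two spokes $\alpha_T$ and $\beta_T$. Here $\alpha_T$ is no longer than $\beta_T$ and may degenerate to a point. Up to an isometry of the plane, there are two kinds of cells.
\begin{itemize}
\item A \emph{vertex cell} is $\{\theta_\alpha\le\theta\le\theta_\beta,\ 0<r\le k(\theta)\}$ in polar coordinates, with $\cl=r$ and $\theta_\alpha\ge0$. Either $k=a/\cos\theta$ and $\theta_\beta<\pi/2$, or $k=a/\cos^2(\theta/2)$ and $\theta_\beta<\pi$. Cost in the cell is Euclidean length in the \emph{log-polar} coordinates $(\theta,\ln r)$.
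\item An \emph{edge cell} is $\{x_\alpha\le x\le x_\beta,\ 0<y\le k(x)\}$, with $\cl=y$. Either $k$ is affine and nondecreasing, and the cell across the roof is the mirror image of $T$; or $k=a+x^2/(4a)$ with $x_\alpha\ge0$, and the cell across the roof is a vertex cell. Cost in the cell is length in the hyperbolic upper half-plane, whose geodesics are vertical lines and semicircles centered on the $x$-axis.
\end{itemize}

\paragraph{Properties of optimal paths.}
Clearance is $1$-Lipschitz. Hence, for a path $\gamma$ of cost $L$ that starts at $p$,
\begin{equation}\label{eq:growth}
e^{-L}\cl(p)\le\cl\le e^{L}\cl(p)\ \text{ on }\gamma,
\qquad \operatorname{length}(\gamma)\le(e^L-1)\cl(p).
\end{equation}
Put $\vartheta=\dist{st}/\cl(s)$. Then
\begin{equation}\label{eq:near}
d^*\ge\ln(1+\vartheta),\qquad\text{and}\qquad \mu(st)\le\vartheta/(1-\vartheta)\ \text{ if }\vartheta<1.
\end{equation}
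The regularity in part (i) below is due to Martin~\cite{M}; we include a short proof.

\begin{lemma}\label{lem:smooth}
Let $\gamma(x)$ be a path in $\calF$ parameterized by Euclidean arc length.
\begin{enumerate}
\item If $\gamma$ has minimal cost, then $\gamma'$ is Lipschitz and $\dist{\gamma''}\le2\rho(\gamma)$ almost everywhere.
\item If $\gamma$ has minimal cost or is a segment, and $\cl\ge r$ on $\gamma$, then $\rho(\gamma(x))+\frac{3x^2}{2r^3}$ is convex.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $P=\rho(\gamma)\gamma'$, and let $\xi$ be a smooth vector function that vanishes near the ends of $\gamma$. For small $\lambda$ of either sign,
\[
0\le\mu(\gamma+\lambda\xi)-\mu(\gamma)\le\lambda\int\langle P,\xi'\rangle+|\lambda|\int\rho^2\dist\xi+O(\lambda^2).
\]
So $|\int\langle P,\xi'\rangle|\le\int\rho^2\dist\xi$, which says that $P$ has a weak derivative of norm at most $\rho^2$. Now differentiate $\gamma'=\cl(\gamma)P$.

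(ii) For an obstacle point $o$, the second derivative of $1/\dist{\gamma(x)-o}$ is at least $-r^{-3}-r^{-2}\dist{\gamma''}\ge-3r^{-3}$. The function $\rho(\gamma(x))$ is the supremum of these functions, and a supremum of convex functions is convex.
\end{proof}

We will also use the elementary inequality
\begin{equation}\label{eq:second}
\dist{u+e}\le\dist u+\Bigl\langle \frac u{\dist u},e\Bigr\rangle+\frac{\dist e^2}{2\dist u}\qquad(u\ne0).
\end{equation}

\paragraph{Model of computation.}
We work in the real-number model of~\cite{AFS}. Arithmetic, comparisons, elementary functions, and roots of constant-degree polynomials each take unit time. We do not use the floor function as a unit-time operation.

\section{Fans and Highways}\label{sec:structure}

Fix $h>0$ below a sufficiently small absolute constant, with $1/h$ an integer, and put
\[
\eta=h^2,\qquad K=\eta^{-3}.
\]
Constants hidden in $O(\cdot)$ are absolute. We define three kinds of points and then show that $\Pi^*$ contains no others.

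For an edge cell $T$, let $A_T=(x_\alpha,0)$ and $B_T=(x_\beta,0)$, let $b_T$ be the distance from $B_T$ to $\alpha_T\cup\kappa_T$, and let $\Lambda_T=\{k(x_\alpha),k(x_\beta),b_T\}$. The \emph{core} of $T$ consists of the points $(x,y)\in T$ such that
\[
\min\{x-x_\alpha,\,x_\beta-x\}\le3y\quad\text{and}\quad y/K\le\lambda\le Ky\ \text{ for some }\lambda\in\Lambda_T .
\]
A point $(x,y)\in T$ is \emph{remote} if $x-x_\alpha>\eta y$ and $x_\beta-x>\eta y$.

Let $X$ consist of $s$, $t$, and the corners of all cells, including those on obstacles. For every edge cell $T$ and every $\lambda\in\Lambda_T$, add to $X$ an arbitrary point at distance $\lambda$ from $A_T$ and one at distance $\lambda$ from $B_T$. Then $|X|=O(n)$. A point $z$ of clearance $r$ is \emph{crowded} if there are $v,v'\in X$ with
\[
\dist{zv}\le4r\quad\text{and}\quad r/K\le\dist{vv'}\le Kr .
\]
Core points are crowded. So are $s$ and $t$, since the feet of their spokes are in $X$.

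A straight roof between two edge cells is \emph{steep} if $k'\ge1/(2\eta)$, and \emph{gentle} otherwise. The following $O(n)$ circular sectors, some of angle zero, are the \emph{fans}:
\begin{itemize}
\item every spoke, with its apex on the obstacle;
\item the part $r\le k(\theta_\alpha)$ of every vertex cell;
\item every steep roof, with its apex at the end of lower clearance.
\end{itemize}
A fan with apex $v$ and radius $\ell$ satisfies
\begin{equation}\label{eq:fan}
v\in X,\qquad \dist{vv'}=\ell\ \text{ for some }v'\in X,\qquad \cl(z)\ge(1-2\eta)\dist{vz}\ \text{ on the fan}.
\end{equation}
A point $z$ of clearance $r$ is \emph{radial with apex $v$} if it is within distance $2\eta r$ of a fan with apex $v$ and $\dist{vz}\ge r/2$. By~\eqref{eq:fan}, it then also satisfies $\dist{vz}\le2r$.

Finally, a \emph{highway} is a connected component of the part of a gentle roof that lies outside the core. The two adjacent cells are mirror images, so it does not matter whose core is used. Each roof has $O(1)$ highways, and they can be computed in constant time.

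\begin{lemma}\label{lem:arc}
If $z\in\Pi^*$ is a remote point in the interior of an edge cell $T$, then $z$ is in the core of $T$.
\end{lemma}
\begin{proof}
Let $z=(x,y)$. The maximal piece of $\Pi^*$ through $z$ in the interior of $T$ is a hyperbolic geodesic with both ends on $\alpha_T\cup\kappa_T\cup\beta_T$. It is not vertical, for it would then reach the obstacle. So it lies on a semicircle, the graph of a concave function $Y$, with radius $R$ and feet $f_-<f_+$. Let $p=(x_p,y_p)$ and $q=(x_q,y_q)$ be its left and right ends. They are not both on $\kappa_T$, because $Y-k$ is concave and is negative at $x$.

Let $\delta=\min\{x-f_-,f_+-x\}$. From $y^2=(x-f_-)(f_+-x)$ we get $\delta\le y$ and $2R=\delta+y^2/\delta$. In particular,
\begin{equation}\label{eq:R}
\delta\ge\eta y/2\quad\Longrightarrow\quad R\le2y/\eta .
\end{equation}

\emph{Case 1: $q\in\kappa_T$, and hence $p\in\alpha_T$.}
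Here $Y'(x)\ge Y'(x_q)\ge k'(x_q)\ge0$. So $\delta=x-f_-$, and $\eta y<x-x_\alpha\le\delta\le y$. By~\eqref{eq:R}, $k(x_\alpha)\le y_q\le R\le2y/\eta$. Since $Y^2$ is concave,
\[
0\le Y(x_\alpha)^2\le y^2-2yY'(x)(x-x_\alpha).
\]
Therefore $y\le k(x)\le k(x_\alpha)+Y'(x)(x-x_\alpha)\le k(x_\alpha)+y/2$. So $z$ is in the core, with $\lambda=k(x_\alpha)$.

\emph{Case 2: $q\in\beta_T$.}
We claim that $\min\{x-x_\alpha,x_\beta-x\}\le3y$ and $R\le5y/\eta$. If $Y'(x)\le0$, then $\eta y<x_\beta-x\le\delta\le y$. If $Y'(x)>0$ and $p\in\alpha_T$, then $\eta y<x-x_\alpha\le\delta\le y$. In both situations the claim follows from~\eqref{eq:R}.

Suppose that $Y'(x)>0$ and $p\in\kappa_T$, and let $\sigma=k'(x_p)$. Then $y_p\le y$, $x-x_p\le\delta\le y$, and $0\le Y'(x_p)\le\sigma$. Both forms of $k$ satisfy $(x_p-x_\alpha)k'(x_p)\le2k(x_p)$. Hence
\[
R=y_p\sqrt{1+Y'(x_p)^2}\le y\sqrt{1+\sigma^2},\qquad (x_p-x_\alpha)\sigma\le2y .
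\]
If $\sigma\le1$, then $x_\beta-x\le2R\le3y$; if $\sigma>1$, then $x-x_\alpha\le3y$. If $\sigma\le4/\eta$, then $R\le5y/\eta$. If $\sigma>4/\eta$, then $x_p-x_\alpha<\eta y/2$, so $\delta\ge x-x_p>\eta y/2$ and~\eqref{eq:R} applies. This proves the claim.

The point $B_T$ lies on the diameter of the semicircle, so $b_T\le\dist{B_Tp}\le2R\le10y/\eta$. Every point of $\alpha_T\cup\kappa_T$ has abscissa at most $x$ or height at least $y$, so $b_T\ge\eta y$. Thus $z$ is in the core, with $\lambda=b_T$.
\end{proof}

\begin{lemma}\label{lem:structure}~
\begin{enumerate}
\item Every point of $\Pi^*$ is crowded, is radial, or lies on a highway.
\item If $\Pi^*$ meets a highway, then it contains that highway, and both ends of the highway are crowded.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) First let $z=(r,\theta)$ be any point of a vertex cell $T$, and put $k_0=k(\theta_\alpha)\ge a$. If $r\le k_0$, then $z$ is in a fan. If $k_0<r\le Kk_0$, the ends of $\alpha_T$ show that $z$ is crowded. If $r>Kk_0$, then $k(\theta)>Ka$. This gives $\theta_\beta-\theta\le\pi K^{-1/2}\le\eta$, so $z$ is within $\eta r$ of $\beta_T$ and is radial.

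Now let $z=(x,y)\in\Pi^*$ lie in an edge cell $T$ and in no vertex cell, and put $k_0=k(x_\alpha)$. If $z$ is on a gentle roof, it is in the core or on a highway. If it is on a steep roof, it is in the core when $y\le Kk_0$ and is radial otherwise. If it is remote and below the roof, Lemma~\ref{lem:arc} applies. If $x_\beta-x\le\eta y$, it is radial by way of $\beta_T$.

There remains the case $x-x_\alpha\le\eta y$. If $y\le k_0$, then $z$ is radial by way of $\alpha_T$. If $k_0<y\le Kk_0$, it is in the core. If $y>Kk_0$, the roof has a point $z'$ of height $y$ with $\dist{zz'}\le\eta y$. A straight roof then has slope at least $(y-k_0)/(\eta y)\ge1/(2\eta)$. So it is a fan, its apex is at least $y/2$ from $z$, and $z$ is radial. For a parabolic roof, the first paragraph puts $z'$ within $\eta y$ of a spoke of the adjacent vertex cell, and again $z$ is radial.

(ii) Let $(x,y)$ be on a gentle roof. If $x-x_\alpha\le\eta y$, then $y/2\le k(x_\alpha)\le y$. If $x_\beta-x\le\eta y$, then $y\le k(x_\beta)\le3y/2$. In both cases the point is in the core. So every point of a highway $H$ is remote, and it has a neighborhood consisting of remote non-core points of the two adjacent cells. By Lemma~\ref{lem:arc}, $\Pi^*$ cannot leave the roof in this neighborhood. Since $\Pi^*$ is simple and does not end there, $\Pi^*\cap H$ is open in $H$. It is also closed in $H$, so it is empty or equal to $H$. In the latter case the ends of $H$ lie on $\Pi^*$, hence in $\calF$, and therefore in the core.
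\end{proof}

\section{Approximation Algorithms}

\paragraph{High-level description.}
Section~\ref{sec:patches} clusters $X$ at all scales. This yields patches, which cover the crowded points, and annuli, which contain the radial points that the patches miss. Section~\ref{sec:fast} puts a grid on each patch, adds links along highways and across annuli, and searches the resulting graph. Section~\ref{sec:precise} presents the high-precision algorithm, which works directly on $\dvd$.

\subsection{Computing patches and annuli}\label{sec:patches}

Compute a Euclidean minimum spanning tree of $X$ in $O(n\log n)$ time~\cite{AKL}, and insert its edges in order of length. The $O(n)$ components that arise, singletons included, are the \emph{clusters}. For a cluster $S$, let $\omega(S)$ be the total length of its tree, $m(S)$ the length of its longest edge, and $D(S)$ its distance from $X\setminus S$, with $D(X)=\infty$. The diameter of $S$ is at most $\omega(S)$, and $D(S)$ is the length of the edge that merges $S$ into its parent. Two clusters are disjoint or nested, and $S\subsetneq S'$ implies $D(S)\le\omega(S')$.

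Put $K'=1000K$. For $v\in X$ and $r>0$, let $S(v,r)$ be the component of $v$ formed by the tree edges of length at most $K'r$. Thus $D(S(v,r))>K'r$. The pair $(v,r)$ is \emph{active} if $\omega(S(v,r))\ge r/K'$. A point $z$ of clearance $r$ is \emph{busy} if $(v,r)$ is active for some $v$ with $\dist{zv}\le4r$. Crowded points are busy, because their two witnesses $v,v'$ both lie in $S(v,r)$.

A \emph{patch} is a pair $(v,r)$, consisting of a center and a scale. It \emph{covers} $z$ if $\dist{vz}\le16r$ and $r/16\le\cl(z)\le16r$.

\begin{lemma}\label{lem:patches}
In $O(n\log\frac1h\log\frac nh)$ time one can compute $O(n\log\frac1h)$ patches with the following properties.
\begin{enumerate}
\item Every point within cost $2$ of a busy point is covered.
\item Distinct scales differ by a factor of at least $2$, and a disk of radius $r$ contains $O(1)$ centers of patches of scale $r$.
\end{enumerate}
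\end{lemma}
\begin{proof}
The values $r$ that occur in active pairs form the union of the intervals $[m(S)/K',K'\omega(S)]$ over the non-singleton clusters. Take the largest such value, then the largest one that is at most half of it, and so on. Call the resulting set $\calR$. The \emph{scales of $S$} are the $r\in\calR$ with $m(S)\le K'r<D(S)$ and $r\le2K'\omega(S)$. Every $r\in\calR$ is a scale of some cluster.

To \emph{thin} a list of points at scale $r$, cover it greedily from left to right by disjoint vertical slabs of width $r$. Cover the points of each slab greedily by disjoint $r\times r$ boxes, and keep one point per box.

Process the clusters bottom-up. A singleton's list is its point, and any other cluster starts with the concatenation of its children's final lists. Thin this list at each scale $r$ of the cluster, in increasing order, and each time create a patch $(v,r)$ for every surviving point $v$. Since the scales at least double, every point of the cluster is within $2\sqrt2\,r<3r$ of a survivor. Distinct clusters with a common scale $r$ are more than $K'r$ apart, so (ii) holds.

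Let $z'$ be busy through the active pair $(v,r)$, and take $r^*\in\calR\cap[r,2r]$. Then $r^*$ is a scale of $S(v,r^*)\supseteq S(v,r)$. So there is a patch $(v^*,r^*)$ with $\dist{vv^*}\le3r^*$. By~\eqref{eq:growth}, a point within cost $2$ of $z'$ is within $(3+4+e^2-1)r^*$ of $v^*$ and has clearance in $[r^*/(2e^2),e^2r^*]$. This gives (i).

To count the patches of $S$ at scale $r$, delete the edges longer than $r$ from its tree. A remaining subtree of length $\lambda$ is covered by $O(1+\lambda/r)$ disks of radius $r$. So the number of patches is
\[
O\Bigl(1+\sum_{e\text{ in the tree of }S}\min\{1,|e|/r\}\Bigr).
\]
An edge $e$ occurs at most once per scale, and only when $r\ge|e|/K'$. Its total contribution is therefore $O(\log K')$. The term $1$ is at most the sum when $r\le\omega(S)$, and each cluster has $O(\log K')$ other scales. The total is $O(n\log\frac1h)$. Each thinned list is used in at most one later thinning, which amounts to sorting. The time bound follows.
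\end{proof}

Call a cluster $S$ \emph{isolated} if $K'^2\omega(S)<D(S)<\infty$. For such a cluster fix a point $c\in S$, and put
\[
r_1=100K\omega(S),\qquad r_2=\frac{D(S)}{100K}>100r_1,
\]
\[
\calA_S=\{z: r_1\le\dist{cz}\le r_2\},\qquad \calA_S^+=\{z: r_1/3\le\dist{cz}\le3r_2\}.
\]
Divide the circle of directions into $1/\eta$ equal closed \emph{buckets}. A bucket is \emph{clear} for $S$ if it, or an adjacent bucket, contains the direction of a ray of a fan with apex in $S$ and radius at least $D(S)$. For each cluster and bucket, the largest radius of a fan with apex in the cluster and a ray in the bucket can be computed bottom-up. So all clear buckets are found in $O(n/\eta)$ time.

Suppose that $z\in\calA_S^+$ and that the direction of $z-c$ is in a clear bucket. The point at distance $\dist{cz}$ from the apex on the witnessing ray is within $\omega(S)+4\pi\eta\dist{cz}$ of $z$. By~\eqref{eq:fan},
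\begin{equation}\label{eq:clear}
\cl(z)\ge(1-O(\eta))\dist{cz}.
\end{equation}

\begin{lemma}\label{lem:annulus}
Let $z_0\in\Pi^*$ be neither busy nor on a highway. Then $z_0\in\calA_S$ for an isolated cluster $S$ such that the maximal subpath $\sigma$ of $\Pi^*$ through $z_0$ in $\calA_S^+$ has the following properties.
\begin{enumerate}
\item It meets no highway, and its ends lie on the boundary of $\calA_S^+$.
\item Every $z\in\sigma$ is radial, has all its apices in $S$, and satisfies $\omega(S)<\cl(z)<D(S)$.
\item For every $z\in\sigma$, the direction of $z-c$ is in a clear bucket, and $\cl(z)\le(1+\eta)\dist{cz}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:structure}, $z_0$ is radial, say with apex $v_0$. Let $r_0=\cl(z_0)$ and $S=S(v_0,r_0)$, and write $\omega=\omega(S)$ and $D=D(S)$. As $z_0$ is not busy, $K'\omega<r_0<D/K'$. The fan near $z_0$ has radius at least $r_0/3>\omega$, so $S\ne X$ by~\eqref{eq:fan}. Thus $S$ is isolated. Also $r_0/3\le\dist{cz_0}\le3r_0$, so $z_0\in\calA_S$.

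The apex $v_0$ is an obstacle point or the top of a spoke of length $\cl(v_0)\le3r_0<D$. Hence $S$ contains an obstacle point, and $\cl(z)\le\dist{cz}+\omega\le(1+\eta)\dist{cz}$ throughout $\calA_S^+$.

Let $\sigma'$ be the maximal subpath of $\sigma$ through $z_0$ on which $\cl(z)\ge\dist{cz}/3$. Let $z\in\sigma'$ have clearance $r$. Then $11K\omega\le r\le D/(25K)$. Any $v\in X$ within $4r$ of $z$ is within $7r<D$ of $c$, so it is in $S$. Any $v'\in X$ within $Kr$ of $v$ is in $S$ too, so $\dist{vv'}\le\omega<r/K$. Thus no point of $\sigma'$ is crowded. In particular $\sigma'$ avoids $s$ and $t$. Since $z_0$ is on no highway, Lemma~\ref{lem:structure}(ii) shows that $\sigma'$ avoids all highways.

So every $z\in\sigma'$ is radial, and each of its apices $v$ is in $S$. The fan has radius at least $r/3>\omega$, and hence at least $D$ by~\eqref{eq:fan}. It has a point $z'$ with
\[
\dist{(z-c)-(z'-v)}\le2\eta r+\omega\le3\eta\dist{cz}.
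\]
The directions of $z-c$ and $z'-v$ therefore differ by less than one bucket, and the bucket of $z-c$ is clear. Now~\eqref{eq:clear} shows that the inequality defining $\sigma'$ is strict on all of $\sigma'$. By continuity $\sigma'=\sigma$, and all the claims follow.
\end{proof}

\subsection{Computing an approximation in near-linear time}\label{sec:fast}

We build a graph $G$ whose edges, called \emph{links}, are weighted curves in $\calF$. It has a mesh parameter $g\le h$. If $\vartheta>1/2$, we take $g=h$ and use all patches, highways, and isolated clusters. If $\vartheta\le1/2$, we take $g=\vartheta h$ and use only the patch $(s,\cl(s))$, with its grid restricted to the disk of radius $5\dist{st}$ about $s$.

\paragraph{Vertices of $G$.}
For each patch $(v,r)$, take the square grid with origin $v$ and spacing $gr/16$. A grid edge is a \emph{gate} if its midpoint $m$ satisfies $\dist{vm}\le17r$ and $r/17\le\cl(m)\le17r$. Each gate carries its own $1/h+1$ equally spaced vertices, called \emph{portals}.

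The \emph{terminals} are the following points:
\begin{itemize}
\item $s$ and $t$;
\item on each highway of finite cost at least $3$, the two points at cost $1$ from its ends;
\item for each isolated cluster, the points at distances $r_1$ and $r_2$ from $c$ in the boundary directions of its clear buckets.
\end{itemize}
A \emph{run} is a maximal sequence of consecutive clear buckets. In every $(1/h)$-th boundary direction of a run, starting with the first, we place a \emph{relay} at distance $\sqrt{r_1r_2}$ from $c$. If $r_1=0$, we omit the inner terminals and the relays.

A patch has $O(h^{-2})$ gates, so the number of vertices is $O(N)$, where
\[
N=nh^{-3}\log\tfrac1h .
\]

\paragraph{The edges of $G$.}
There are five types of links. Those of the first three types are segments $pq$ of weight
\[
w(p,q)=\tfrac12\dist{pq}\,\bigl(\rho(p)+\rho(q)\bigr).
\]
\begin{enumerate}[label=(\arabic*)]
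\item A gate with midpoint $m$ \emph{faces} a gate with midpoint $m'$, in any patch, if $50g\le\dist{mm'}/\cl(m)\le250g$ and the line $mm'$ makes an angle of at least $30^\circ$ with both gates. In this case there is a directed link from every portal of the first gate to every portal of the second.
\item Consecutive portals of a gate are linked.
\item A terminal $q$ is linked to all portals within distance $250g\cl(q)$.
\item The two terminals of a highway are linked along it. The weight is the exact cost.
\item In $\calA_S$, the two terminals of a clear bucket on a common circle are linked by an arc. Each relay is linked to every terminal of its run by a logarithmic spiral about $c$ that stays in the run. If the run is the whole circle, the spiral goes the shorter way around. The weight of these links is their log-polar length.
\end{enumerate}
Links of type (1) are not stored individually. The gates within distance $O(g\cl(q))$ of a point $q$ belong to patches of scale $\Theta(\cl(q))$. By Lemma~\ref{lem:patches}(ii) there are $O(1)$ such gates. They can be found in $O(\log N)$ time by binary search and a range tree on the centers of each scale. So each gate faces $O(1)$ gates, and each of the $O(nh^{-2})$ terminals has $O(1/h)$ links. Thus $G$ is built, with $\rho$ stored at every vertex, in $O(N\log N)$ time.

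\paragraph{Analysis.}
The cost of every link is at most $1+O(\eta)$ times its weight. For types (1)--(3) this follows from Lemma~\ref{lem:smooth}(ii), which gives $\mu(pq)\le w(p,q)+O(\dist{pq}^3\rho(p)^3)$. For type (5) it follows from~\eqref{eq:clear}. It remains to search $G$ quickly and to show that it contains a light path.

A matrix $M$ is \emph{Monge} if $M_{ij}+M_{i'j'}\le M_{ij'}+M_{i'j}$ whenever $i<i'$ and $j<j'$. The column minima of an $a\times b$ Monge matrix can be found in $O(a+b)$ time, given constant-time access to its entries~\cite{SMAWK}.

\begin{lemma}\label{lem:search}
A minimum-weight $s,t$-path in $G$ can be found in $O(N\log N)$ time.
\end{lemma}
\begin{proof}
Parameterize two facing gates by arc length as $p(x)$ and $q(y)$. Put $\ell=\dist{p(x)q(y)}$, $\rho_1=\rho(p(x))$, and $\rho_2=\rho(q(y))$. Every segment $p(x)q(y)$ makes angles $\phi_1,\phi_2\ge25^\circ$ with the gates. So $|\ell_{xy}|=\sin\phi_1\sin\phi_2/\ell=\Omega(\rho_1/g)$, and $\ell_{xy}$ has constant sign. The mixed differences of $w$ are integrals of $w_{xy}$, where almost everywhere
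\[
2w_{xy}=\ell_{xy}(\rho_1+\rho_2)+\ell_x\rho_2'+\ell_y\rho_1' .
\]
The last two terms are $O(\rho_1^2)$, so $w_{xy}$ has constant sign for small $g$. After reversing one gate if necessary, the link weights between the two gates form a Monge matrix. Deleting rows and adding constants to rows preserves this property.

Run Dijkstra's algorithm in rounds. Let $\lambda$ be the least label of an unsettled vertex at the start of a round. Settle vertices, relaxing only links of types (2)--(5), as long as the least label is below $\lambda+g$. Then take each gate that had a portal settled in this round, and relax all type (1) links out of its settled portals. By matrix searching, this takes $O(1/h)$ time and heap updates per gate. The delay is harmless, because type (1) links have weight at least $g$.

By the links of type (2), the final labels on a gate differ by $O(g)$. Since $\lambda$ grows by at least $g$ per round, each gate is handled $O(1)$ times. So there are $O(N)$ heap operations in all.
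\end{proof}

\begin{lemma}\label{lem:track}
Let $\gamma$ be a subpath of $\Pi^*$ of cost $L\ge300g$, all of whose points are covered. Suppose that each end $p$ of $\gamma$ is within distance $O(gh\cl(p))$ of a terminal. Then $G$ has a path between these terminals, in the direction of $\gamma$, of weight at most $L+O(h^2L+gh)$. It uses only gates that meet $\gamma$.
\end{lemma}
\begin{proof}
Divide $\gamma$ into $j=\lfloor L/(100g)\rfloor$ parts of equal cost. Consider an interior division point $z$ and a patch that covers it. The grid of this patch has spacing at most $g\cl(z)$, and the tangent at $z$ makes an angle of at least $45^\circ$ with one family of grid lines. By Lemma~\ref{lem:smooth}(i), the tangent turns by $O(g)$ along a subpath of cost $O(g)$. So within cost $2g$ after $z$, the path crosses a gate at an angle of at least $45^\circ-O(g)$. Move the division point to this crossing.

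We obtain points $p_0,\dots,p_j$, including the ends of $\gamma$, with consecutive costs in $[98g,136g]$. By~\eqref{eq:growth} and the bound on turning, each of the chosen gates faces the next. Let $q_0$ and $q_j$ be the terminals. For $0<i<j$, let $q_i$ be the portal nearest to $p_i$ on its gate. Then $q_0,\dots,q_j$ is a path in $G$, and $e_i=q_i-p_i$ has norm $O(gh\cl(p_i))$.

We first bound the effect of rounding. Let $V_i$ be the vector of length $(\rho(p_i)+\rho(p_{i+1}))/2$ in the direction of $p_{i+1}-p_i$. We have $\rho(q_i)=(1+O(gh))\rho(p_i)$ and $g\le h$. So~\eqref{eq:second} gives
\[
w(q_i,q_{i+1})\le w(p_i,p_{i+1})+\langle V_i,e_{i+1}-e_i\rangle+O(gh^2).
\]
By Lemma~\ref{lem:smooth}(i), $\dist{V_i-V_{i-1}}=O(g\rho(p_i))$. Summation by parts therefore bounds the sum of the inner products by $O(jg^2h+gh)$. The total effect of rounding is $O(h^2L+gh)$.

Next, $w(p_i,p_{i+1})$ is at most the trapezoid-rule estimate for the integral of $\rho(\gamma(x))$ over the $i$th part, where $x$ is arc length. Group the parts into $O(L+1)$ consecutive blocks of cost at most $1$. A block of least clearance $r$ has length $O(r)$, and its parts have length $O(gr)$. Measure $x$ from the start of the block. The function $\rho(\gamma(x))+3x^2/(2r^3)$ is convex, its slopes are $O(r^{-2})$ in absolute value, and its trapezoid-rule excess is at least that of $\rho(\gamma(x))$. For a convex function on an interval, this excess is at most the squared length times the increase in slope. The increases telescope, so the excess of the block is $O(g^2)$. Hence
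\[
\sum_i w(p_i,p_{i+1})\le L+O(g^2(L+1))\le L+O(h^2L+gh).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:path}
The graph $G$ has an $s,t$-path of weight at most $(1+O(\eta))d^*$.
\end{lemma}
\begin{proof}
If $\vartheta\le1/2$, then $\vartheta/2\le d^*\le2\vartheta$ by~\eqref{eq:near}. By~\eqref{eq:growth}, $\Pi^*$ is covered by the single patch and stays within $4\dist{st}$ of $s$. Lemma~\ref{lem:track} gives the result, since $gh=\vartheta\eta$. So assume $\vartheta>1/2$. Then $g=h$ and $d^*>0.4$.

We define \emph{passages} of $\Pi^*$, each with a \emph{middle}. Every highway of cost at least $3$ in $\Pi^*$ is a passage, and its middle is the part between its terminals. Every subpath $\sigma$ given by Lemma~\ref{lem:annulus} is a passage, and its middle is the part between its first and last points in $\calA_S$. A passage extends beyond its middle by cost at least $1$ at both ends. For the second kind, this holds because Lemma~\ref{lem:annulus}(iii) bounds that cost below by $(\ln3)/(1+\eta)$.

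Distinct passages are disjoint. By Lemma~\ref{lem:annulus}(i) and maximality, we need only consider two passages that come from different clusters and share a point $z$. By Lemma~\ref{lem:annulus}(ii), both clusters contain an apex of $z$. So they are nested, say $S\subsetneq S'$. But then $\cl(z)<D(S)\le\omega(S')<\cl(z)$, a contradiction.

Deleting the middles therefore leaves $O(d^*)$ subpaths, each of cost at least $0.4$. By Lemmas~\ref{lem:structure}(ii) and~\ref{lem:annulus}, each of their points is busy or is on a highway within cost $2$ of a crowded end. By Lemma~\ref{lem:patches}, these subpaths and their ends are covered. Each end $p$ is a terminal, or lies in a clear bucket on a boundary circle of some $\calA_S$. In the latter case it is within $O(\eta\cl(p))$ of a terminal of that bucket. So Lemma~\ref{lem:track} replaces such a subpath of cost $L$ by a path in $G$ of weight at most $(1+O(\eta))L$.

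The middle of a highway is a link. Consider a middle $\gamma$ of the second kind. By Lemma~\ref{lem:annulus}(iii), it stays within one run, and its log-polar length is at most $(1+\eta)\mu(\gamma)$. Move its ends to the chosen terminals and straighten it in log-polar coordinates. This adds $O(\eta)$ to the length and keeps it in the run. If both ends are on one circle, the result is a sequence of arc links. Otherwise, move its midpoint by an angle $O(h)$ to a relay. Both halves have length greater than $1$, and the first-order terms of~\eqref{eq:second} cancel, so this adds $O(h^2)$. In either case $G$ joins the two terminals with weight at most $(1+\eta)\mu(\gamma)+O(\eta)$. Summing over the $O(d^*)$ pieces proves the lemma.
\end{proof}

Taking $h$ to be a small enough constant multiple of $\sqrt\eps$ gives our first result.

\begin{theorem}\label{thm:fast}
Given polygonal obstacles with $n$ vertices, points $s$ and $t$, and $\eps\in(0,1]$, an $s,t$-path of cost at most $(1+\eps)d^*$ can be computed deterministically in
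$O\bigl(\frac{n}{\eps^{3/2}}\log\frac2\eps\,\log\frac n\eps\bigr)$ time.
\end{theorem}

\subsection{Computing a high-precision approximation}\label{sec:precise}

If $\vartheta\le\eps/4$, then the segment $st$ is good enough by~\eqref{eq:near}. Otherwise $d^*\ge\eps/5$, which we assume from now on. By Theorem~\ref{thm:fast}, we can compute $d$ with $d^*\le d\le2d^*$. For points $p,q$ of a cell $T$, let $\pi_T(p,q)$ be the least cost of a path between them inside $T$. We parameterize every edge of $\dvd$ by cost. Both the parameter of a point and the point with a given parameter have closed forms~\cite{WBH,AFS}.

\begin{lemma}\label{lem:cell}
Let $T$ be a cell.
\begin{enumerate}
\item Every edge of $T$ is a shortest path for $\pi_T$. For two edges $e,e'$ of $T$, the function $\pi_T(e(x),e'(y))$ is convex in $(x,y)$.
\item If $p,p',q',q$ occur in this cyclic order on $\partial T$, then $\pi_T(p,q)+\pi_T(p',q')\le\pi_T(p,q')+\pi_T(p',q)$.
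\end{enumerate}
\end{lemma}
\begin{proof}
View $T$ in its model plane: the Euclidean log-polar plane for a vertex cell, and the hyperbolic plane for an edge cell. Spokes are geodesics there. The region above the full curve that supports the roof is geodesically convex. For vertex cells this holds because $\ln k(\theta)$ is convex. For edge cells it holds because $k$ is convex and geodesics are vertical or are graphs of concave functions. The nearest-point projection onto this region is $1$-Lipschitz and maps $T$ to the curve. So the roof is also a shortest path in $T$.

Ricks~\cite{R} proved that a closed, simply connected, rectifiably connected subset of the Euclidean or hyperbolic plane is CAT(0) in its intrinsic metric. In a CAT(0) space, the distance between two constant-speed geodesics is a convex function of time~\cite[Proposition~II.2.2]{BH}. This gives (i). For (ii), shortest paths from $p$ to $q'$ and from $p'$ to $q$ must meet, and we exchange their tails.
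\end{proof}

\paragraph{Edgelets and chains.}
On a straight roof of slope less than $1$ between two edge cells, mark the points within cost $2d$ of an end. On every other edge, mark the points with clearance in $[e^{-d}\cl(s),e^d\cl(s)]$.

Every point that a minimal-cost $s,t$-path shares with an edge is marked on that edge. For edges of the second kind this is~\eqref{eq:growth}. For the first kind, a subpath inside the two adjacent cells joins the point to a spoke. Projecting it to the roof, vertically in each cell, multiplies its cost by at most $\sqrt2$.

The marked part of an edge consists of at most two arcs, each of cost $O(d+1)=O(d^*/\eps)$. For the roof of a vertex cell, this holds because it is a monotone graph of width less than $\pi$ in log-polar coordinates. We call these arcs \emph{edgelets}. On one spoke through $s$, we cut the edgelet at $s$ and add $\{s\}$ as a separate edgelet. We do the same for $t$. An edgelet belongs to the two cells on the sides of its edge, and each cell has $O(1)$ edgelets.

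A \emph{chain} with $j$ steps consists of edgelets $e_0=\{s\},e_1,\dots,e_j$, points $p_i\in e_i$, and cells $T_1,\dots,T_j$, where $e_{i-1}$ and $e_i$ belong to $T_i$. Its cost is $\sum_i\pi_{T_i}(p_{i-1},p_i)$.

\begin{lemma}\label{lem:chain}
There is a chain of cost $d^*$ with $O(n)$ steps that ends with the edgelet $\{t\}$ and has $e_{i-1}\ne e_i$ and $T_i\ne T_{i+1}$ for all $i$.
\end{lemma}
\begin{proof}
Let $p,q\in\Pi^*$ lie on one spoke, with $\cl(p)<\cl(q)$. The subpath between them costs at most $\ln(\cl(q)/\cl(p))$. By~\eqref{eq:growth} its length is at most $\dist{pq}$, so it is the segment $pq$. Hence $\Pi^*$ consists of $O(n)$ pieces of spokes and $O(n)$ subpaths that each lie in two cells with a common roof.

In such a subpath, replace the part between the first and last contacts with the roof by the roof itself. By Lemma~\ref{lem:cell}(i), the path still has minimal cost. It now consists of $O(n)$ pieces, each inside one cell. Where two pieces meet at a vertex of $\dvd$, or the path starts or ends at one, insert steps of cost zero through the cells around that vertex. The path is simple, so this adds $O(n)$ steps and yields a chain.

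If $T_i=T_{i+1}$, merge the two steps by the triangle inequality. If $e_{i-1}=e_i$, step $i$ has the same cost in both cells of $e_i$. So it can be merged with the next step, or dropped if it is the last.
\end{proof}

\paragraph{Windows.}
Cut every edgelet of positive length into $Q=\Theta((n/\eps)^3)$ arcs of equal cost, called \emph{ticks}. A one-point edgelet is a single tick. The midpoint of a tick is its \emph{sample}. Ticks are addressed by index and are never listed. Let $\tau=\Theta(d/(\eps Q))$ be an upper bound on the cost of a tick.

A \emph{window} $W$ of depth $j$ specifies the edgelets and cells of a $j$-step chain, an interval $I_i\subseteq e_i$ for each $i$, and a cell $T$ of $e_j$ that it \emph{enters}. We say that $W$ \emph{occupies} $I_j$. For $p\in I_j$, let $f_W(p)$ be the least cost of such a chain with $p_i\in I_i$ for all $i$ and $p_j=p$. For $q$ on an edgelet of $T$, let
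\[
F_W(q)=\min_{p\in I_j}\bigl(f_W(p)+\pi_T(p,q)\bigr).
\]
Along an edgelet, $F_W$ is $1$-Lipschitz. An \emph{evaluation} computes $F_W(q)$ within $\tau$, together with an $s,q$-path of cost at most $F_W(q)+\tau$.

\begin{lemma}\label{lem:eval}
An evaluation at depth $O(n)$ takes time polynomial in $n$ and $\log Q$.
\end{lemma}
\begin{proof}
We first compute $\pi_T(p,q)$ for points on edgelets. We can test in constant time whether the model geodesic from $p$ to $q$ stays in $T$. Indeed, unless it is vertical, its height above the roof is a concave function. The maximum is located by a constant-degree equation in an edge cell, and by one arctangent in a vertex cell. If the geodesic stays in $T$, its length is $\pi_T(p,q)$.

Otherwise the shortest path wraps around the convex region above the roof. It consists of a tangent from $p$, a piece of the roof, and a tangent to $q$, where the tangents may be trivial. In an edge cell, the points of tangency are roots of constant-degree polynomials. In a vertex cell, clearance is monotone along this path, so the points of tangency lie on the edgelet of the roof. We locate each within cost $\tau'\le\tau$ in $O(\log(Q\tau/\tau'))$ bisection steps, testing on which side of the current tangent line $p$ or $q$ lies. Rounding toward the visible side gives a path in $T$ whose excess cost is $O(\tau')$.

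By Lemma~\ref{lem:cell}(i), $F_W(q)$ is the minimum of a convex function of the $O(n)$ parameters of the points $p_i$. This function is $2$-Lipschitz in each variable, and its domain is a box with sides at most $Q\tau$. Given an oracle for approximate values, the ellipsoid method finds a point within $\tau/2$ of the minimum of a convex Lipschitz function on a box. Its running time is polynomial in the dimension and in the logarithm of (Lipschitz constant)$\,\cdot\,$(diameter)$/\tau$ \cite[Section~4.3]{GLS}. Joining the resulting points $p_i$ by the paths above completes the evaluation.
\end{proof}

\begin{lemma}\label{lem:assign}
Let $W_1,\dots,W_k$ enter $T$ and occupy intervals with disjoint interiors, in this order along an arc of $\partial T$. Let $O(Q)$ samples be given on the complementary arc, ordered in the opposite sense of rotation. With $O(k\log Q)$ evaluations, we can assign to every sample $q$ an index $i(q)$, nondecreasing in $q$, such that
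\[
F_{W_{i(q)}}(q)\le\min_iF_{W_i}(q)+O(\tau\log Q).
\]
\end{lemma}
\begin{proof}
For $i<i'$ and $q<q'$, apply Lemma~\ref{lem:cell}(ii) to the points that attain $F_{W_i}(q')$ and $F_{W_{i'}}(q)$. This gives
\[
F_{W_i}(q)-F_{W_{i'}}(q)\le F_{W_i}(q')-F_{W_{i'}}(q').
\]
Evaluate all windows at the median sample, and assign to it the index $i^*$ with the least computed value. Recurse on the earlier samples with the indices at most $i^*$, and on the later samples with the indices at least $i^*$. When one index remains, assign the whole range to it at once.

By the inequality above, a discarded window beats $W_{i^*}$ by at most $2\tau$ at any sample for which it is discarded. So the error grows by at most $2\tau$ on each of the $O(\log Q)$ levels. On one level, the index ranges overlap only at their ends. Those with at least two indices therefore have total size at most $2k$.
\end{proof}

\paragraph{The algorithm.}
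We start with two windows of depth $0$, which occupy $\{s\}$ and enter its two cells. We maintain that the current windows on one edgelet that enter the same cell occupy intervals with disjoint interiors. A round replaces the current windows by windows of the next depth, in two steps.
\begin{enumerate}[label=(\arabic*)]
\item For each cell $T$ and each edgelet $e$ of $T$, apply Lemma~\ref{lem:assign} to the windows on $e$ that enter $T$, if there are any, and to the samples of all other edgelets of $T$. \emph{Send} a window to every edgelet on which it is assigned a sample.
\item For each cell $T$ and each edgelet $e'$ of $T$, apply Lemma~\ref{lem:assign} to the windows sent to $e'$ through $T$, if there are any, and to the samples of $e'$. The ticks assigned to a window $W$ form an interval $I$. If $I$ is nonempty, extend $W$ by $T$, $e'$, and $I$ to a new window $W'$ that enters the other cell of $e'$. Then $f_{W'}=F_W$ on $I$.
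\end{enumerate}
We run as many rounds as the $O(n)$ bound in Lemma~\ref{lem:chain}. Whenever a window $W$ is extended to the edgelet $\{t\}$, we evaluate $F_W(t)$. We return the cheapest path found.

\paragraph{Analysis.}
The assignment in step (1) is monotone, and $T$ has $O(1)$ edgelets. So $k$ windows give at most $k+O(1)$ pairs of a window and an edgelet to which it is sent. Each pair yields at most one new window. The number of windows thus grows by $O(n)$ per round and never exceeds $O(n^2)$. In total there are $O(n^3\log Q)$ evaluations.

\begin{lemma}\label{lem:precise}
The returned path has cost at most $d^*+O(n\tau\log Q)$.
\end{lemma}
\begin{proof}
Take the chain of Lemma~\ref{lem:chain}, and let $c_j$ be the cost of its first $j$ steps. We claim that after round $j$, some window $W$ on $e_j$ occupies an interval containing $p_j$, enters $T_{j+1}$ if that cell is defined, and satisfies $f_W(p_j)\le c_j+jE$. Here $E=O(\tau\log Q)$. The claim is clear for $j=0$.

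Given $W$, let $q$ be the sample of a tick of $e_{j+1}$ that contains $p_{j+1}$. Then $F_W(q)\le c_{j+1}+jE+\tau$. Since $e_{j+1}\ne e_j$, step (1) assigns $q$ to a window whose value at $q$ exceeds $F_W(q)$ by $O(\tau\log Q)$ at most. That window is sent to $e_{j+1}$. Step (2) assigns $q$ to a window with a further loss of the same order. The extension of this window contains $p_{j+1}$, and moving from $q$ to $p_{j+1}$ adds at most $\tau$. It enters $T_{j+2}$, because $T_{j+2}\ne T_{j+1}$. This proves the claim, and the last step of the chain gives the lemma.
\end{proof}

The error is $O(d^*n\log Q/(\eps Q))$. It is at most $\eps d^*$ when the constant in $Q$ is large enough. With Lemma~\ref{lem:eval}, this gives our second result.

\begin{theorem}\label{thm:precise}
Given polygonal obstacles with $n$ vertices, points $s$ and $t$, and $\eps\in(0,1]$, an $s,t$-path of cost at most $(1+\eps)d^*$ can be computed deterministically in time polynomial in $n$ and $\log\frac1\eps$.
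\end{theorem}

\section{Discussion}

The natural common strengthening of our two theorems is a running time of $O(n\operatorname{polylog}(n/\eps))$. We have not proved it. The difficulty for our methods is that many nearly tied routes may each cross many cells, and we do not know how to evaluate them all to high precision in near-linear total time.

Theorem~\ref{thm:precise} also bears on the hardness question of~\cite{AFS}. In the model used here, polynomially many digits of $d^*$ can be computed in polynomial time. This does not decide whether $d^*$ is at most a given threshold, since we know no lower bound on a nonzero gap between the two. That exact problem remains open, as does the extension of these results to polyhedral obstacles in $\mathbb{R}^3$.

\end{document}
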